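\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hq}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\Wd}{\mathcal W}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent{\scshape Step #1.}\enspace}

\title{The Neumann problem for Yang--Mills connections on four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find non-flat solutions of the $\SU(2)$ Yang--Mills equation with Neumann boundary condition on a compact oriented four-manifold $X$, for every Riemannian metric. It suffices that $b_2(X)+b_3(X)>0$, or that $b_1(X)=0$ and $X$ is not an integral homology ball. When $b_2(X)=0$, the solution is irreducible and its energy is less than that of one instanton; this bound is optimal. The proof combines a blow-up analysis at the boundary with min-max over families in which an instanton enters and leaves the manifold.
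\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The Yang--Mills equation is conformally invariant in dimension four. As with harmonic maps from surfaces and the Yamabe equation, energy can concentrate at points, and a min-max construction may produce nothing but a bubble. For this reason, solutions which do not minimize the energy are hard to find when the metric has no symmetry.

Throughout, $(X,g)$ is a compact connected oriented Riemannian four-manifold with non-empty smooth boundary and outer unit normal $\nu$. We regard $\SU(2)$ as the group of unit quaternions. Since $X$ is homotopy equivalent to a three-dimensional complex, every $\SU(2)$-bundle over $X$ is trivial. We write $\theta$ for the product connection. The energy of a connection $A$ is
\[
\E(A)=\int_X|F_A|^2,
\]
where $|\xi|^2=-\operatorname{tr}\xi^2$ on $\mathfrak{su}(2)$. With this normalization, on a closed manifold,
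\begin{equation}\label{eq:CW}
\|F_A^-\|_{L^2}^2-\|F_A^+\|_{L^2}^2=8\pi^2c_2,
\end{equation}
so an instanton of charge one has energy $8\pi^2$. If no constraint is imposed on $\partial X$, the first variation of $\E$ in the direction $a$ is
\[
2\int_X\langle F_A,d_Aa\rangle=2\int_X\langle d_A^*F_A,a\rangle+2\int_{\partial X}\langle\iota_\nu F_A,a\rangle .
\]

\begin{defn}
A \emph{Neumann Yang--Mills connection} is a connection, smooth up to the boundary, such that
\begin{equation}\label{eq:N}
d_A^*F_A=0\ \text{ in }X,\qquad \iota_\nu F_A=0\ \text{ on }\partial X.
\end{equation}
It is \emph{irreducible} if its holonomy lies in no conjugate of $\mathrm U(1)$.
\end{defn}

The Dirichlet and Neumann problems were solved by minimization, with regularity up to the boundary, by Marini \cite{Marini}. For the Dirichlet problem, further solutions were obtained by Isobe and Marini \cite{IM1,IM2}. For the Neumann problem with group $\SU(2)$, however, every minimizer is flat, and the existence of any other solution is a question about higher critical points. On closed four-manifolds, solutions which are neither self-dual nor anti-self-dual were constructed for symmetric metrics by Sibner--Sibner--Uhlenbeck \cite{SSU}, Sadun--Segert \cite{SS}, Wang \cite{Wang}, Parker \cite{Parker} and Gritsch \cite{Gritsch}. General variational frameworks are due to Taubes \cite{T88} and, following Sacks--Uhlenbeck \cite{SU}, to Hong--Tian--Yin \cite{HTY}. Obstructions near instanton--anti-instanton configurations were recently studied by Waldron--Yin \cite{WY}. We know of no earlier construction of irreducible non-flat solutions of \eqref{eq:N} for an arbitrary metric.

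A closely related problem is the critical equation $-\Delta u=u^{(n+2)/(n-2)}$, for which Bahri and Coron \cite{BC} showed that non-trivial homology of the domain forces a positive solution. Our goal is a theorem of this kind for \eqref{eq:N}.

Our first result locates the level at which compactness can fail. For a $1$-form $a$ with values in the adjoint bundle, put
\[
\|a\|_A^2=\int_X|\nabla_Aa|^2+|a|^2,\qquad
\delta(A)=\sup_{\|a\|_A\le1}\int_X\langle F_A,d_Aa\rangle .
\]

\begin{mthm}\label{thm:PS}
Let $A_n$ be smooth connections on $X$ with $\E(A_n)\to c<8\pi^2$ and $\delta(A_n)\to0$. Then a subsequence converges strongly in $W^{1,2}$, in suitable gauges over a finite open cover of $X$, to a Neumann Yang--Mills connection of energy $c$.
\end{mthm}

Next we describe the min-max classes. A \emph{family} over a manifold $Z$ is an $\SU(2)$-bundle $Q\to Z\times X$ with a smooth connection in the $X$-directions. Its restriction to $\{z\}\times X$ is denoted by $A_z$. Let $\alpha\in H^k(X;\Z)$ with $k\in\{2,3\}$. A family is \emph{admissible for $\alpha$} if $Z$ is closed, connected and oriented of dimension $4-k$, some $A_z$ is gauge equivalent to $\theta$, and the slant product $c_2(Q)/[Z]$ equals $\pm\alpha$. The \emph{width} of $\alpha$ is
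\[
\Wd(\alpha)=\inf\Bigl\{\max_{z\in Z}\E(A_z):\ (A_z)_{z\in Z}\text{ is admissible for }\alpha\Bigr\}.
\]
Our main result says that these widths are attained.

\begin{mthm}\label{thm:width}
Suppose that $X$ embeds smoothly in a closed connected oriented four-manifold whose intersection form is definite or has rank zero. Suppose also that either
\begin{enumerate}
\item $\alpha\in H^3(X;\Z)$ is not a torsion class, or
\item $b_1(X)=0$ and $\alpha$ is a non-zero class in $H^2(X;\Z)$ or $H^3(X;\Z)$.
\end{enumerate}
Then, for every metric on $X$, we have $0<\Wd(\alpha)<8\pi^2$, and there is a Neumann Yang--Mills connection of energy $\Wd(\alpha)$.
\end{mthm}

The embedding hypothesis does not involve the metric. It holds for every smooth domain in $\R^4$, and it is automatic when $b_2(X)=0$. When $b_2(X)>0$, Hodge theory provides abelian solutions. Together these facts give the following theorem.

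\begin{mthm}\label{thm:main}
Suppose that $b_2(X)+b_3(X)>0$, or that $b_1(X)=0$ and $X$ is not an integral homology ball. Then every metric on $X$ admits a non-flat Neumann Yang--Mills connection. If $b_2(X)=0$, there is an irreducible one with energy less than $8\pi^2$.

In particular, a non-flat solution exists whenever $\partial X$ is disconnected, and whenever $b_1(\partial X)=0$ and $X$ is not an integral homology ball.
\end{mthm}

For example, a ball with finitely many smaller disjoint balls removed carries an irreducible non-flat solution for every metric. So does the complement of a ball in any rational homology four-sphere with $H_1\ne0$.

\begin{rmk}
The constant $8\pi^2$ cannot be lowered, and the Euclidean ball has no non-flat solution below this level (Proposition~\ref{prop:sharp}). Theorem~\ref{thm:main} does not decide existence on homology balls, nor on manifolds with $b_1>0$ and $b_2=b_3=0$.
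\end{rmk}

The use of non-contractible loops of gauge fields goes back to Taubes \cite{T82b} and Manton \cite{Manton}. In our setting the obvious families, in which a small instanton crosses $X$, have maximal energy tending to exactly $8\pi^2$, so the essential point is a strict inequality. We obtain it without any asymptotic expansion. We extend $g$ to the closed manifold containing $X$, take Taubes' exact instantons there \cite{T82a}, and restrict them to $X$. By unique continuation, each of them leaves some energy outside. A bubble at the boundary is excluded by reflecting it and applying the sharp gap theorem of Gursky--Kelleher--Streets \cite{GKS}.

Section~\ref{sec:PS} contains the proof of Theorem~\ref{thm:PS} and the min-max principle. The upper and lower bounds for the widths are derived in Section~\ref{sec:est}. In Section~\ref{sec:exist} we prove Theorems~\ref{thm:width} and~\ref{thm:main} and discuss their sharpness. The results on gauge fixing, energy gaps and gluing that we use are stated in Appendix~\ref{sec:app}.

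\section{The Palais--Smale condition}\label{sec:PS}

We first treat sequences with small local energy, then rule out concentration, and finally deform families along the gradient. Kato's inequality and the Sobolev embedding give
\begin{equation}\label{eq:Kato}
\|a\|_{L^4}\le C\|a\|_A,
\end{equation}
with $C$ independent of $A$.

\subsection{Local compactness and regularity}

Let $U_r$ be either the ball $\{|x|<r\}\subset\R^4$ or the half-ball $\{|x|<r,\ x^4\ge0\}$. The Euclidean metric is $g_0$, and its codifferential is $d_0^*$. On half-balls we use Fermi coordinates, so that all metrics satisfy $g_{i4}=\delta_{i4}$. A connection form is in \emph{Coulomb gauge} if $d_0^*A=0$ and, in the half-ball case, $A_4=0$ on $\{x^4=0\}$.

\begin{lem}\label{lem:local}
There is $\eps_0>0$ with the following property. Let $g_n\to g$ smoothly on $\overline U_1$, with $|g-g_0|\le\eps_0$. Let $A_n$ be in Coulomb gauge with $\|A_n\|_{W^{1,2}(U_1)}\le\eps_0$, and suppose that
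\[
\Bigl|\int_{U_1}\langle F_{A_n},d_{A_n}a\rangle_{g_n}\,dv_{g_n}\Bigr|\le o(1)\|a\|_{W^{1,2}}
\]
for all $a\in W^{1,2}$ vanishing near $\{|x|=1\}$. Then a subsequence converges strongly in $W^{1,2}(U_{1/2})$ to a smooth Yang--Mills connection, which satisfies the Neumann condition in the half-ball case.
\end{lem}

\begin{proof}
Pass to a subsequence which converges to some $A$ weakly in $W^{1,2}$ and strongly in $L^3$. Then $F_{A_n}\to F_A$ weakly in $L^2$, and $d_{A_n}a\to d_Aa$ strongly in $L^2$ for smooth $a$. Hence
\begin{equation}\label{eq:weak}
\int_{U_1}\langle F_A,d_Aa\rangle_g\,dv_g=0
\end{equation}
for all test forms as in the statement. The limit is again in Coulomb gauge.

\step1 \emph{Strong convergence.} Let $\varphi$ be a cutoff function vanishing near $\{|x|=1\}$, with $\varphi=1$ on $U_{1/2}$. Put
\[
b=A_n-A,\qquad v=\varphi b,\qquad S=|A_n|+|A|,\qquad T=|\nabla A_n|+|\nabla A|.
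\]
Test both equations with $a=\varphi^2b$ and subtract. Replacing $g_n$ by $g$ costs $o(1)$, and $b\to0$ in $L^3$. We obtain
\begin{align*}
\int|dv|_g^2\,dv_g&\le C\int\bigl(S|v||\nabla v|+(T+S^2)|v|^2+S|b||v|\bigr)+o(1)\\
&\le C\eps_0\|\nabla v\|_{L^2}^2+o(1).
\end{align*}
Since $v_4=0$ on the flat boundary, $\|\nabla v\|_{L^2}^2=\|dv\|_{L^2}^2+\|d_0^*v\|_{L^2}^2$ in the Euclidean metric. Moreover $|d_0^*v|\le C|b|$. For small $\eps_0$ it follows that $v\to0$ in $W^{1,2}$.

\step2 \emph{Reflection.} In the half-ball case, let $\rho(x',x^4)=(x',-x^4)$. Extend $A$ and $g$ to the whole ball by $\hat A=\rho^*A$ and $\hat g=\rho^*g$ on the lower half. Then $\hat g$ is Lipschitz, $\hat A\in W^{1,2}$ because $A_4=0$ on $\{x^4=0\}$, and $d_0^*\hat A=0$. We check the equation by parity, as in \cite{ASZ}; doubling is also the method of \cite{Marini}. Split a test form on the ball into its even and odd parts under $\rho^*$. The odd part contributes zero, and the even part contributes twice an integral of the form \eqref{eq:weak}. Thus $\hat A$ is weakly Yang--Mills for $\hat g$. In the case of the ball, put $\hat A=A$.

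\step3 \emph{Regularity.} Write $\#$ for multilinear contractions with bounded coefficients. By the Coulomb condition,
\[
\Delta_0\hat A=\operatorname{div}\bigl(k\#\nabla\hat A+\hat A\#\hat A\bigr)+\hat A\#\nabla\hat A+\hat A\#\hat A\#\hat A,
\qquad |k|\le C\eps_0 .
\]
Consider the linear operator
\[
Lw=\Delta_0w-\operatorname{div}\bigl(k\#\nabla w+\hat A\#w\bigr)-\hat A\#\nabla w-\hat A\#\hat A\#w .
\]
Since $\|\hat A\|_{L^4}\le C\eps_0$, the Sobolev embedding shows that $L:W_0^{1,p}\to W^{-1,p}$ is a small perturbation of $\Delta_0$ for $p=2$ and $p=3$. It is therefore invertible for both exponents. For any cutoff function $\varphi$ we have $L(\varphi\hat A)\in W^{-1,3}$, so $\hat A\in W^{1,3}_{\mathrm{loc}}$. The nonlinear terms now lie in $W^{-1,6}_{\mathrm{loc}}$. The same argument, applied to $\Delta_0-\operatorname{div}(k\#\nabla\,\cdot\,)$, gives $\hat A\in W^{1,6}_{\mathrm{loc}}$. In particular, $A$ is locally bounded.

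Finally, the form $\int\langle dA,da\rangle_g\,dv_g+\int\langle d_0^*A,d_0^*a\rangle\,dx$ has smooth coefficients and is coercive on test forms with $a_4=0$ on the flat boundary. The usual bootstrap for coercive boundary problems makes $A$ smooth up to that boundary. Integration by parts in \eqref{eq:weak} gives \eqref{eq:N}.
\end{proof}

\begin{rmk}
If $\hat g$ is smooth, interior regularity shows that $\hat A$ is smooth too. The transition functions between boundary charts extend evenly. The extensions are smooth because they intertwine smooth connections. Thus a Neumann Yang--Mills connection doubles to a smooth Yang--Mills connection whenever the doubled metric is smooth. The double satisfies $\|F^+\|_{L^2}=\|F^-\|_{L^2}$, since reflection reverses orientation.
\end{rmk}

\subsection{Convergence and blow-up}

\begin{lem}\label{lem:global}
There is $\eps_1>0$ with the following property. Let $(M,g)$ be $(X,g)$, Euclidean $\R^4$, or the closed Euclidean half-space $\R^4_+$. Let $A_n$ be smooth connections on open sets exhausting $M$, with metrics $g_n\to g$ in $C^\infty_{\mathrm{loc}}$. Suppose that
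\begin{enumerate}
\item each point has a neighborhood on which $A_n$ has energy at most $\eps_1$ for all large $n$;
\item $|\int\langle F_{A_n},d_{A_n}a\rangle|\le o(1)\|a\|_{A_n}$, in the metric $g_n$, for all compactly supported $a$. The support is allowed to meet $\partial M$.
\end{enumerate}
Then a subsequence converges strongly in $W^{1,2}$, in local gauges, to a Neumann Yang--Mills connection $A$ on $M$. In particular, $|F_{A_n}|^2\to|F_A|^2$ in $L^1_{\mathrm{loc}}$.
\end{lem}

\begin{proof}
Around each point, choose a sufficiently small coordinate ball or half-ball and rescale it to unit size. If $\eps_1$ is small, Theorem~\ref{thm:coulomb} supplies gauges to which Lemma~\ref{lem:local} applies. In these gauges $\|a\|_{A_n}\le C\|a\|_{W^{1,2}}$. Take a locally finite cover by the smaller balls and pass to a diagonal subsequence.

The transition functions satisfy $du_{ij}=u_{ij}A_j-A_iu_{ij}$, so they are bounded in $W^{2,2}$. A subsequence converges weakly and almost everywhere. The limits form a cocycle and satisfy the same equation with smooth $A_i$ and $A_j$, so they are smooth. Hence the local limits define a smooth connection on an $\SU(2)$-bundle over $M$.
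\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PS}]
Let $r_n\le1$ be the largest radius such that $A_n$ has energy at most $\eps_1$ on every metric ball of radius $r_n$ in $X$. If a subsequence of $r_n$ is bounded away from zero, Lemma~\ref{lem:global} with $M=X$ proves the theorem.

Suppose instead that $r_n\to0$. Choose $x_n$ such that the energy on $B_{r_n}(x_n)$ equals $\eps_1$, and put $g_n=r_n^{-2}g$. The integrals $\int|F|^2$, $\int\langle F,d_Aa\rangle$ and $\int|\nabla_Aa|^2$ are unchanged by this scaling, while $\int|a|^2$ increases. Both hypotheses of Lemma~\ref{lem:global} therefore hold. After passing to a subsequence there are two cases.
\begin{itemize}
\item If $\operatorname{dist}(x_n,\partial X)/r_n\to\infty$, we use normal coordinates at $x_n$. The limit is a Yang--Mills connection on $\R^4$ with energy in $[\eps_1,c]$.
\item If this ratio is bounded, we use Fermi coordinates at the boundary point nearest to $x_n$. The limit is a Neumann Yang--Mills connection on $\R^4_+$ with energy in $[\eps_1,c]$. Its double is a Yang--Mills connection on $\R^4$ with $\|F^+\|_{L^2}^2=\|F^-\|_{L^2}^2\le c$.
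\end{itemize}
In both cases, Uhlenbeck's removable singularity theorem \cite{U1} gives a non-flat Yang--Mills connection on $S^4$ with $\|F^\pm\|_{L^2}^2\le c<8\pi^2$. By \eqref{eq:CW}, its bundle has $c_2=0$, so it is neither self-dual nor anti-self-dual. Its energy is less than $16\pi^2$, which contradicts Theorem~\ref{thm:gap}.
\end{proof}

\subsection{The min-max principle}

A discrete gradient descent is enough for our purpose. It has the advantage of preserving smooth families.

\begin{prop}\label{prop:minmax}
If $\Wd(\alpha)<8\pi^2$, there is a Neumann Yang--Mills connection of energy $\Wd(\alpha)$.
\end{prop}

\begin{proof}
For smooth $A$, let $V=V(A)$ represent the functional $a\mapsto\int\langle F_A,d_Aa\rangle$ in the inner product of $\|\cdot\|_A$. Then $\|V\|_A=\delta(A)\le C\E(A)^{1/2}$, and $V$ is the unique solution of
\[
(\nabla_A^*\nabla_A+1)V=d_A^*F_A\ \text{ in }X,\qquad \nabla_{A,\nu}V=\iota_\nu F_A\ \text{ on }\partial X.
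\]
Hence $V(A)$ is smooth, depends smoothly on parameters, and is gauge equivariant. From $F_{A+a}=F_A+d_Aa+a\wedge a$ and \eqref{eq:Kato}, we get
\[
\E(A-sV)\le\E(A)-2s\,\delta(A)^2+Cs^2\delta(A)^2
\]
whenever $\E(A)\le8\pi^2$ and $0\le s\le1$. Fix $s>0$ with $Cs\le1$ and put $\Phi(A)=A-sV(A)$. Then
\begin{equation}\label{eq:descent}
\E(\Phi(A))\le\E(A)-s\,\delta(A)^2 .
\end{equation}
The map $\Phi$ fixes flat connections and does not change the bundle of a family. It therefore preserves admissibility.

Let $0<\eta<8\pi^2-\Wd(\alpha)$, and take an admissible family of maximal energy at most $\Wd(\alpha)+\eta$. The sets $\{z:\E(\Phi^n(A_z))\ge\Wd(\alpha)\}$ are compact, non-empty and nested. Choose $z$ in their intersection. By \eqref{eq:descent}, $\delta(\Phi^n(A_z))\to0$, while the energies stay in $[\Wd(\alpha),\Wd(\alpha)+\eta]$. Letting $\eta\to0$ and taking a diagonal sequence, we may apply Theorem~\ref{thm:PS} with $c=\Wd(\alpha)$.
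\end{proof}

\section{The main estimates}\label{sec:est}

\subsection{The strict upper bound}

\begin{prop}\label{prop:upper}
Suppose that $X$ embeds in a closed connected oriented four-manifold $M$ whose intersection form is definite or has rank zero. Then $\Wd(\alpha)<8\pi^2$ for every $\alpha\in H^k(X;\Z)$, $k\in\{2,3\}$.
\end{prop}

\begin{proof}
The energy does not depend on the orientation, so we may assume $b^+(M)=0$. Extend $g$ smoothly to $M$ in any way. Since $\partial X\neq\emptyset$, the open set $M\setminus X$ is non-empty.

\step1 \emph{The parameter space.} Slant product with the diagonal class of $M\times M$ gives the duality isomorphism
\begin{equation}\label{eq:dual}
H_{4-k}(M,M\setminus X;\Z)\cong H^k(X;\Z);
\end{equation}
see \cite[Sect.~6.2]{Spanier}. As $4-k\le2$, the class dual to $\alpha$ is represented by a smooth map
\[
f:(Z_0,\partial Z_0)\to(M,M\setminus X)
\]
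from a compact oriented manifold of dimension $4-k$. We may assume that every component of $Z_0$ has boundary. Indeed, on a closed component we first deform $f$ so that it maps a small disc into $M\setminus X$, and then delete that disc. Now $Z_0$ is homotopy equivalent to a graph, so $f^*TM$ has a smooth oriented orthonormal frame $e(z)$.

\step2 \emph{Instantons on $M$.} Apply Theorem~\ref{thm:taubes} to the frames $e(z)$, with a small scale $\lambda$. We obtain a bundle $Q\to Z_0\times M$, trivialized off the graph of $f$, and anti-self-dual connections
\[
I_z=A^0_z+a_z,\qquad \int_M|F_{I_z}|^2=8\pi^2 .
\]
Here $A_z^0=\theta$ outside $B_{2\sqrt\lambda}(f(z))$, and $a_z$ is continuous in $z$ with values in $W^{1,2}$.

In local Coulomb gauges $I_z$ is smooth, and its curvature solves $(d_{I_z}+d_{I_z}^*)F_{I_z}=0$. By unique continuation \cite{Aronszajn}, $F_{I_z}$ cannot vanish on $M\setminus X$. Since $Z_0$ is compact,
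\begin{equation}\label{eq:strict}
\max_{z\in Z_0}\int_X|F_{I_z}|^2<8\pi^2 .
\end{equation}

\step3 \emph{Closing the family.} Fix a closed collar $K$ of $\partial Z_0$ with $f(K)\cap X=\emptyset$. Take $\lambda$ so small that $A_z^0|_X=\theta$ for $z\in K$. For such $z$ and $0\le t\le1$, estimate \eqref{eq:small} gives
\[
\|F_{\theta+ta_z}\|_{L^2(X)}\le\|da_z\|_{L^2(X)}+C\|a_z\|_{L^4(X)}^2\le C\lambda .
\]
Let $\chi:Z_0\to[0,1]$ be smooth, equal to $0$ near $\partial Z_0$ and to $1$ off $K$. For small $\lambda$, the connections $(A_z^0+\chi(z)a_z)|_X$ have energy less than $8\pi^2$ for all $z$, by \eqref{eq:strict} and the last estimate. They equal $\theta$ near $\partial Z_0$. Since $\E$ is continuous on $W^{1,2}$, we may approximate $\chi a$ uniformly in $z$ by a smooth family of forms, keeping both properties.

Attach to $Z_0$ a compact oriented manifold with the same boundary, so as to obtain a closed connected oriented manifold $Z$. Extend the family by the constant connection $\theta$ on the product bundle.

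\step4 \emph{The Chern class.} The quaternionic line bundle associated with $Q$ has a section which vanishes transversally along the graph of $f$. It is a non-negative real function in the trivialization off the graph, and it equals $1$ outside a thin neighborhood of the graph; see Appendix~\ref{sec:app}. In particular it extends by $1$ over $(Z\setminus Z_0)\times X$. Since $c_2$ is the Euler class, the relative class of $Q$ on $(Z_0,\partial Z_0)\times X$ is, up to sign, the pull-back of the diagonal class by $f\times\operatorname{id}$. By \eqref{eq:dual}, $c_2(Q)/[Z]=\pm\alpha$. The family is therefore admissible, and its maximal energy is less than $8\pi^2$.
\end{proof}

\subsection{The lower bound for loops}

Small energy in dimension four gives good control on suitable three-dimensional slices. This suffices to detect non-torsion classes in $H^3$.

\begin{prop}\label{prop:lower1}
If $\alpha\in H^3(X;\Z)$ is not a torsion class, then $\Wd(\alpha)>0$.
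\end{prop}

\begin{proof}
The group $H_3(X;\Z)\cong H^1(X,\partial X;\Z)$ is generated by closed connected oriented hypersurfaces in the interior of $X$. Choose such a hypersurface $Y$ with $\langle\alpha,[Y]\rangle\ne0$. Let $\CS(A|_Y)\in\R/\Z$ be the Chern--Simons invariant. For an admissible family over $S^1$, the Chern--Weil formula shows that the loop $z\mapsto\CS(A_z|_Y)$ has degree
\[
\pm\langle c_2(Q),[S^1\times Y]\rangle=\pm\langle\alpha,[Y]\rangle\neq0 .
\]
Hence this loop takes every value in $\R/\Z$.

The set $\mathcal C$ of Chern--Simons invariants of flat connections on $Y$ is finite. Indeed, the real algebraic set $\operatorname{Hom}(\pi_1Y,\SU(2))$ has finitely many components, and $\CS$ is constant on each. Fix $\tau\notin\mathcal C$. If $\Wd(\alpha)=0$, there are connections $A_n$ on $X$ with $\E(A_n)\to0$ and $\CS(A_n|_Y)=\tau$.

In a collar $Y\times[0,1]$, choose slices $Y_n=Y\times\{t_n\}$ with $\int_{Y_n}|F_{A_n}|^2\to0$. By Stokes' theorem, $\CS(A_n|_{Y_n})\to\tau$. Uhlenbeck's weak compactness theorem \cite{U2} applies on the three-manifold $Y$ with exponent $2>3/2$. After gauge transformations, a subsequence of $A_n|_{Y_n}$ converges weakly in $W^{1,2}(Y)$, and strongly in $L^3(Y)$, to a flat connection. The Chern--Simons integral passes to the limit under this convergence. Thus $\tau\in\mathcal C$, a contradiction.
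\end{proof}

\subsection{The lower bound when $b_1=0$}

Torsion classes and classes of degree two require a different argument. Let $E$ be the quaternionic line bundle associated with the principal bundle. Let $\mu(A)\ge0$ be the lowest eigenvalue of $\nabla_A^*\nabla_A$ on sections of $E$, with boundary condition $\nabla_{A,\nu}s=0$. Its eigenspace is a right $\Hq$-module.

\begin{lem}\label{lem:eigen}
There are constants $\delta_0,C_0>0$, depending only on $(X,g)$, such that the following hold whenever $\E(A)\le\delta_0$ and $\mu(A)\le\delta_0$.
\begin{enumerate}
\item Every non-zero eigensection for $\mu(A)$ is nowhere zero. The eigenspace has quaternionic dimension one.
\item If $b_1(X)=0$, then $\mu(A)\le C_0\,\E(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\E=\E(A)$ and $\mu=\mu(A)$. Let $s$ be an eigensection with $\int|s|^2=\operatorname{vol}(X)$, so that $\|s\|_{L^\infty}\ge1$. Put $\xi=\nabla_As$.

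\step1 We have
\[
d_A\xi=F_As,\qquad d_A^*\xi=\mu s,\qquad \iota_\nu\xi=0,\qquad \|\xi\|_{L^2}^2=\mu\operatorname{vol}(X).
\]
The integrated Weitzenb\"ock formula for $1$-forms with vanishing normal part gives
\[
\|\nabla_A\xi\|_{L^2}^2\le C\Bigl(\E\|s\|_{L^\infty}^2+\mu+\E^{1/2}\|\xi\|_{L^4}^2+\int_{\partial X}|\xi|^2\Bigr).
\]
By Kato's inequality and the trace inequality, the boundary integral is at most $\eta\|\nabla_A\xi\|_{L^2}^2+C_\eta\|\xi\|_{L^2}^2$ for any $\eta>0$. Using \eqref{eq:Kato} and taking $\delta_0$ small, we obtain
\begin{equation}\label{eq:xi}
\|\xi\|_A^2\le C(\E+\mu)\|s\|_{L^\infty}^2 .
\end{equation}

The function $|s|^2$ has mean value $1$ and satisfies
\[
\Delta|s|^2=2|\xi|^2-2\mu|s|^2,\qquad\partial_\nu|s|^2=0 .
\]
The Neumann Green function of $X$ is bounded in absolute value by $C\operatorname{dist}(x,y)^{-2}$. Hardy's inequality for the function $|\xi|$ gives
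\[
\sup_x\int_X|\xi(y)|^2\operatorname{dist}(x,y)^{-2}\,dv(y)\le C\|\xi\|_A^2 .
\]
Together with \eqref{eq:xi}, this yields
\[
\bigl\||s|^2-1\bigr\|_{L^\infty}\le C(\E+\mu)\|s\|_{L^\infty}^2 .
\]
For small $\delta_0$ we conclude that $\frac12\le|s|^2\le2$. Evaluation at a point is then injective on the eigenspace, and (1) follows.

\step2 Write $s=h\sigma$ with $h=|s|$. In the trivialization defined by the unit section $\sigma$, we have $A=\theta+a$ with $a\in\Omega^1(X;\operatorname{Im}\Hq)$, and $\xi=\sigma(dh+ha)$. By \eqref{eq:xi} and \eqref{eq:Kato},
\[
\|a\|_{L^4}^2\le C(\E+\mu).
\]
Test the eigenvalue equation with $s\phi$, where $\phi:X\to\operatorname{Im}\Hq$. Right multiplication by $\phi$ is skew-symmetric, so only one term survives:
\[
\int_Xh^2\langle a,d\phi\rangle=0 .
\]
If $b_1(X)=0$, Hodge theory provides $\phi$ with $\|a-d\phi\|_{L^2}\le C\|da\|_{L^2}$. Since $\int h^2|a|^2=\int h^2\langle a,a-d\phi\rangle$ and $da=F_A-a\wedge a$, we get
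\[
\|a\|_{L^2}\le C\|da\|_{L^2}\le C\bigl(\E^{1/2}+\E+\mu\bigr).
\]
Using $\sigma$ in the Rayleigh quotient gives $\mu\le C\|a\|_{L^2}^2\le C(\E+\mu^2)$. After decreasing $\delta_0$, the last term can be absorbed. This proves (2).
\end{proof}

\begin{prop}\label{prop:lower2}
If $b_1(X)=0$ and $\alpha$ is a non-zero class in $H^2(X;\Z)$ or $H^3(X;\Z)$, then $\Wd(\alpha)>0$.
\end{prop}

\begin{proof}
Suppose that an admissible family satisfies $\max_z\E(A_z)<\min\{\delta_0,\delta_0/C_0\}$. By Lemma~\ref{lem:eigen}(2), the continuous function $z\mapsto\mu(A_z)$ never takes the value $\delta_0$. It vanishes at a point where $A_z$ is equivalent to $\theta$. Since $Z$ is connected, $\mu(A_z)<\delta_0$ for all $z$.

By Lemma~\ref{lem:eigen}(1), the lowest eigenspaces have constant dimension, so they form a quaternionic line bundle $\mathcal L\to Z$. Evaluation of eigensections is an isomorphism from the pull-back of $\mathcal L$ to $Z\times X$ onto the line bundle associated with $Q$. Thus $c_2(Q)$ is pulled back from $H^4(Z;\Z)=0$. This contradicts $c_2(Q)/[Z]=\pm\alpha\ne0$.
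\end{proof}

\section{Existence and sharpness}\label{sec:exist}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Proposition~\ref{prop:upper} gives $\Wd(\alpha)<8\pi^2$. Proposition~\ref{prop:lower1} in case (1), and Proposition~\ref{prop:lower2} in case (2), give $\Wd(\alpha)>0$. Now apply Proposition~\ref{prop:minmax}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $b_2(X)>0$. Choose a complex line bundle $L$ whose first Chern class is not torsion. By Hodge theory on manifolds with boundary, $L$ has a unitary connection whose curvature is co-closed and has vanishing normal part. The induced connection on $L\oplus L^{-1}$ is a non-flat solution of \eqref{eq:N}.

Now let $b_2(X)=0$, and let $M$ be the double of $X$ as a smooth manifold. Since $M$ retracts onto $X$, excision and duality give
\[
H^2(M;\R)\cong H^2(X;\R)\oplus H^2(X,\partial X;\R)\cong H^2(X;\R)\oplus H_2(X;\R)=0 .
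\]
So the embedding hypothesis of Theorem~\ref{thm:width} holds. If $b_3(X)>0$, case (1) of that theorem applies. If $b_1(X)=0$, then $H^1(X;\Z)=H^4(X;\Z)=0$. Hence, unless $X$ is an integral homology ball, one of $H^2(X;\Z)$ and $H^3(X;\Z)$ is non-zero, and case (2) applies. Either way we obtain a solution $A$ with $0<\E(A)<8\pi^2$.

If $A$ were reducible, its curvature would be given by a real closed and co-closed $2$-form $\omega$ with $\iota_\nu\omega=0$. Since $b_2(X)=0$, we could write $\omega=d\beta$. Integration by parts would then give $\int|\omega|^2=0$, contrary to $\E(A)>0$.

For the last assertions, recall that $\dim H^1(X,\partial X;\R)=b_3(X)$. The exact sequence of the pair shows that $b_3(X)>0$ if $\partial X$ is disconnected, and that $b_1(X)\le b_3(X)$ if $b_1(\partial X)=0$. In the latter situation either $b_3(X)>0$ or $b_1(X)=0$.
\end{proof}

\begin{prop}\label{prop:sharp}
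Every non-flat Neumann Yang--Mills connection on the Euclidean ball has energy at least $8\pi^2$. On the round cylinder $S^3\times[0,\ell]$, the infimum of the energies of non-flat Neumann Yang--Mills connections is less than $8\pi^2$, and it tends to $8\pi^2$ as $\ell\to\infty$.
\end{prop}

\begin{proof}
Problem \eqref{eq:N} is conformally invariant, so we may replace the ball by a round hemisphere. In both cases the doubled metric is smooth and conformally flat. By the remark after Lemma~\ref{lem:local}, a non-flat solution $A$ doubles to a Yang--Mills connection of energy $2\E(A)$ which is neither self-dual nor anti-self-dual. Theorem~\ref{thm:gap} gives
\[
\E(A)\ge8\pi^2\bigl(\mathcal Y/\mathcal Y(S^4)\bigr)^2,
\]
where $\mathcal Y$ is the Yamabe constant of the double. For the hemisphere the ratio is $1$. For the cylinder, the double is the product of $S^3$ with a circle of length $2\ell$, and the ratio tends to $1$ as $\ell\to\infty$ \cite{Schoen}. The upper bound follows from Theorem~\ref{thm:main}.
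\end{proof}

\appendix
\section{Gauge fixing, the energy gap and gluing}\label{sec:app}

\begin{thm}[\cite{U2,Marini}; see also {\cite[Thm.~B]{Wehrheim}}]\label{thm:coulomb}
There are $R\ge1$ and $\eps,C>0$ with the following property. A smooth $\SU(2)$-connection on the Euclidean ball or half-ball $U_R$ with $\|F\|_{L^2(U_R)}\le\eps$ has a Coulomb gauge over $U_1$ in which $\|A\|_{W^{1,2}(U_1)}\le C\|F\|_{L^2(U_R)}$.
\end{thm}

The next result is \cite[Cor.~1.2]{GKS}. The energy in that paper is twice ours, and $\mathcal Y(S^4)^2=384\pi^2$. For related deformation results on $S^4$, see \cite{DW}.

\begin{thm}\label{thm:gap}
Let $M$ be a closed oriented locally conformally flat four-manifold with Yamabe constant $\mathcal Y>0$. An $\SU(2)$ Yang--Mills connection on $M$ which is neither self-dual nor anti-self-dual has energy at least $16\pi^2(\mathcal Y/\mathcal Y(S^4))^2$.
\end{thm}

Finally we recall Taubes' construction \cite{T82a}. Identify $\R^4$ with $\Hq$. Let $u(y)$ be $y/|y|$ or $\bar y/|y|$, chosen so that the basic instanton
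\[
b_\lambda=\frac{\lambda^2}{\lambda^2+|y|^2}\,u^{-1}du
\]
is anti-self-dual. The gauge transformation $u$ removes its singularity at the origin, and $|b_\lambda|\le C\lambda^2|y|^{-3}$.

Let $M$ be a closed oriented Riemannian four-manifold. An oriented orthonormal frame $e$ at $x\in M$ determines normal coordinates $y$. Glue the trivial bundles over $M\setminus\{x\}$ and over a small ball around $x$ by means of $u$. The section which is $|y|$ in the outer trivialization is $y$ or $\bar y$ in the inner one, so it has a transverse zero at $x$. It can be cut off to equal $1$ outside any given neighborhood of $x$. With $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$, put
\[
A^0_e=\zeta(|y|/\sqrt\lambda)\,b_\lambda ,
\]
extended by $\theta$. The bundle, the section and the connection depend smoothly on $e$.

\begin{thm}[Taubes]\label{thm:taubes}
Suppose that $b^+(M)=0$. For every sufficiently small $\lambda$ there are forms $a_e\in W^{1,2}$, continuous in $e$, such that $A_e^0+a_e$ is anti-self-dual with energy $8\pi^2$, and
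\begin{equation}\label{eq:small}
\|a_e\|_{L^4}+\|d_{A_e^0}a_e\|_{L^2}\le C\lambda .
\end{equation}
\end{thm}

Since we need the dependence on $e$, we include the argument, in the form given in \cite[Sect.~7.2]{DK}.

\begin{proof}
The operator $d^+_{b_\lambda}$ is surjective on $S^4$ by the Weitzenb\"ock formula. The operator $d^+_\theta$ is surjective on $M$ because $b^+(M)=0$. Let $P_1$ and $P_2$ be right inverses from $L^2$ to $W^{1,2}$. The $L^4$ norm of $1$-forms and the $L^2$ norm of $2$-forms are conformally invariant. We may therefore arrange that
\[
\|P_1\psi\|_{L^4}+\|d_{b_\lambda}P_1\psi\|_{L^2}\le C\|\psi\|_{L^2}
\]
with $C$ independent of $\lambda$. The same bound holds for $P_2$ with $d_\theta$.

Let $\gamma$ be the indicator function of $\{|y|\le\sqrt\lambda\}$, and let $N$ be large. Choose logarithmic cutoff functions $\beta_1,\beta_2$ such that
\begin{itemize}
\item $\beta_1=1$ for $|y|\le\sqrt\lambda$, and $\beta_1=0$ for $|y|\ge N\sqrt\lambda$;
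\item $\beta_2=0$ for $|y|\le\sqrt\lambda/N$, and $\beta_2=1$ outside $\{|y|<\sqrt\lambda\}$;
\item $\|d\beta_i\|_{L^4}\le C(\log N)^{-3/4}$.
\end{itemize}
Near $x$, identify the self-dual forms of the given metric and of the Euclidean metric by projection, with an error $O(|y|^2)$. Put
\[
R\psi=\beta_1P_1(\gamma\psi)+\beta_2P_2\bigl((1-\gamma)\psi\bigr).
\]
The $L^4$ norm of $A_e^0-b_\lambda$ on the support of $\beta_1$, and that of $A_e^0-\theta$ on the support of $\beta_2$, are at most $CN^2\lambda$. H\"older's inequality gives
\[
\|d^+_{A^0_e}R\psi-\psi\|_{L^2}\le C\bigl((\log N)^{-3/4}+N^2\lambda\bigr)\|\psi\|_{L^2}.
\]
Fix $N$ large and then take $\lambda$ small. The operator $P=R(d^+_{A_e^0}R)^{-1}$ is a right inverse of $d^+_{A_e^0}$, and
\[
\|P\psi\|_{L^4}+\|d_{A_e^0}P\psi\|_{L^2}\le C\|\psi\|_{L^2}.
\]
Also $\|F^+_{A_e^0}\|_{L^2}\le C\lambda$. The contraction principle now solves
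\[
\psi=-F^+_{A_e^0}-(P\psi\wedge P\psi)^+
\]
with $\|\psi\|_{L^2}\le C\lambda$, and $a_e=P\psi$ satisfies \eqref{eq:small}. The connection $A_e^0+a_e$ is anti-self-dual on a bundle with $|c_2|=1$, so its energy is $8\pi^2$ by \eqref{eq:CW}.

For fixed $\lambda$, the operators $R$ and $P$ from $L^2$ to $W^{1,2}$ are uniformly bounded and strongly continuous in $e$. Since the contraction is uniform, $a_e$ is continuous in $e$.
\end{proof}

\end{document}
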